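\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EZ}{\mathcal{EZ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{$\mathcal{EZ}$-Structures on Lattices of Rational Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $\EZ$-structure on a group is an equivariant compactification of a contractible cocompact model by a $\ZZ$-set, in which the translates of a compact set become small. Non-uniform lattices of higher rank are a test case for the existence of such structures, raised by Farrell and Lafont. We prove that every irreducible lattice of $\Q$-rank one in a semisimple Lie group has an $\EZ$-structure, whatever its real rank. Examples are the Hilbert modular groups and non-uniform lattices in $\SL_3(\R)$ and in every $\SL_{2m}(\R)$. The main tool is a resolution theorem: a compactification of a symmetric space by definable Lipschitz functions can always be refined, equivariantly, to a $\ZZ$-compactification of the same kind.
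\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preliminaries}

Bestvina \cite{Bes} axiomatized the properties shared by the boundaries of hyperbolic and CAT(0) groups, and asked which groups have such a boundary. Farrell and Lafont \cite{FL} added equivariance, showed that it implies the Novikov conjecture, and singled out the torsion-free finite index subgroups of $\SL_n(\mathbb Z)$ as a test case (see also \cite{Gui}). This paper treats the corresponding question for lattices of $\Q$-rank one. We start with the definitions and the results that we will quote. As in \cite{Dra,Tir}, groups may have torsion.

\begin{definition}
A closed subset $Z$ of a compact metrizable space $\widehat Y$ is a \textbf{$\ZZ$-set} if some homotopy of $\widehat Y$ starts at the identity and avoids $Z$ at all positive times. An \textbf{ER} is a locally compact, finite-dimensional, contractible ANR.
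\end{definition}

\begin{definition}\label{EZ}
A \textbf{$\ZZ$-structure} on a group $\Gamma$ is a pair $(\widehat Y,Z)$ such that:
\begin{enumerate}
\item $\widehat Y$ is a compact ER;
\item $Z$ is a $\ZZ$-set in $\widehat Y$;
\item $\Gamma$ acts properly and cocompactly on $Y=\widehat Y\setminus Z$;
\item (\textbf{null condition}) for compact $K\subseteq Y$, the diameter of $\gamma K$ in a metric on $\widehat Y$ tends to $0$ as $\gamma$ leaves the finite subsets of $\Gamma$.
\end{enumerate}
It is an \textbf{$\EZ$-structure} if the action extends continuously to $\widehat Y$.
\end{definition}

\begin{theorem}[Bestvina--Mess {\cite[Proposition 2.1]{BM}}]\label{BM}
Let $\widehat Y$ be a finite-dimensional compact metrizable space, and let $Z$ be a closed nowhere dense subset whose complement is an ANR. Suppose that for every $z\in Z$ and every neighborhood $U$ of $z$ there is a neighborhood $V$ of $z$ such that every map $S^k\to V\setminus Z$, $k\ge0$, is null-homotopic in $U\setminus Z$. Then $\widehat Y$ is an ANR and $Z$ is a $\ZZ$-set.
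\end{theorem}

In this situation $\widehat Y$ is homotopy equivalent to $\widehat Y\setminus Z$. So it is an ER if $\widehat Y\setminus Z$ is contractible.

\medskip
\noindent\textbf{Convention:} \emph{Definable} means first-order definable, with real parameters, in the structure $(\R,+,\cdot,<,\exp)$. Compositions and inverses of definable maps are definable. So are maxima, infima and limits over definable families. We write $\|\cdot\|$ for the sum norm on $\R^k$, and $\osc_K f$ for the diameter of $f(K)$. The letter $C$ denotes a constant that may change from line to line, unless we say it is fixed.

\medskip
By Wilkie's theorem \cite{Wil} this structure is o-minimal. We need three consequences, for which see \cite{vdD,Cos}.

\begin{fact}\label{mono}
Let $f(y,t)$ be a continuous definable real function, with $t$ ranging over an interval. There is $M$ such that for every $y$ the interval can be cut into at most $M$ subintervals on which $f(y,\cdot)$ is monotone. In particular, a bounded continuous definable function on a half-line has a limit at infinity.
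\end{fact}

\begin{fact}\label{dim}
The closure of the image of a definable map $\R^n\to\R^N$ has covering dimension at most $n$.
\end{fact}

\begin{fact}[{\cite[Theorem 4.5]{Cos}}]\label{tri}
If $\varphi$ is a continuous definable real function on a compact definable set, then the set has a finite triangulation in which $\varphi$ is affine on each simplex.
\end{fact}

Throughout, $G$ is a connected semisimple Lie group with trivial center and no compact factors. We let $X$ be its symmetric space, with the Killing metric and a base point $o$. Put
\[
|x|=d(o,x),\qquad \ell(x)=1+|x|,\qquad j(x)=\frac{\exp_o^{-1}(x)}{\ell(x)}\in T_oX=\R^n .
\]
The map $j$ identifies the visual compactification $X\cup\partial X$ with the closed Euclidean unit ball. We use the CAT(0) geometry of $X$ freely \cite{BH}. In particular $\exp_o^{-1}$ is $1$-Lipschitz, and Busemann functions are convex and $1$-Lipschitz.

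The adjoint representation realizes $X$ as a totally geodesic semialgebraic set of positive definite matrices, on which $G$ acts semialgebraically. The exponential of a symmetric matrix is definable, by the spectral theorem. Hence the distance, the geodesics, the Busemann functions and $j$ are all definable.

For an open horoball $B$, let $b_B$ be the Busemann function with $B=\{b_B<0\}$. Let $\pi_B:X\to\partial B$ be the projection to the horosphere along the geodesic lines asymptotic to the center of $B$. It is continuous, and it moves $x$ a distance $|b_B(x)|$.

An irreducible lattice in $G$ has \textbf{$\Q$-rank zero} if it is uniform. It has \textbf{$\Q$-rank one} if it is non-uniform and $G$ has real rank one, or if it is arithmetic and the associated algebraic group has $\Q$-rank one. Reduction theory gives the only property of these lattices that our construction uses.

\begin{fact}[\cite{GR,Pra}; see also \cite{Leu}]\label{cusps}
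Let $\Gamma\le G$ be an irreducible lattice of $\Q$-rank one. There is a $\Gamma$-invariant family $\cB$ of pairwise disjoint open horoballs, with finitely many orbits, such that $\Gamma$ acts cocompactly on
\[
X_0=X\setminus\bigcup_{B\in\cB}B .
\]
\end{fact}

\subsection{Examples}

\begin{example}
The following groups are known to have $\EZ$-structures: CAT(0) groups, and so uniform lattices in $G$; hyperbolic groups \cite{BM}; systolic groups \cite{OP}; Baumslag--Solitar groups \cite{GMT}; and mapping class groups \cite{DMS,Ham}. Tirel \cite{Tir} proved that the class is closed under free and direct products. Further $\ZZ$-structures come from semidirect products with $\mathbb Z$ \cite{GHP} and from combings \cite{EW}.
\end{example}

\begin{example}
In real rank one, a non-uniform lattice is relatively hyperbolic. A boundary is obtained from $\partial X$ by replacing each cusp point with a boundary of its stabilizer, as in Dahmani's combination theorem \cite{Dah}.
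\end{example}

\begin{example}
An irreducible non-uniform lattice of higher real rank is not relatively hyperbolic \cite{BDM}. It has distorted cyclic subgroups \cite{LMR}, so it is not CAT(0) either. Goldfarb \cite{Gol} compactified the Borel--Serre spaces of real rank one arithmetic groups and of Hilbert modular groups, but gave up the null condition to do so.

The difficulty is already visible in $X=\mathbb H^2\times\mathbb H^2$, where $\partial X=S^3$. The horoball $\{y_1y_2>1\}$ accumulates on a union of two discs, namely the Tits ball of radius $\pi/2$ about its center. For a Hilbert modular group the union of these sets is dense, and their diameters do not tend to zero. So they cannot be collapsed to points, as they are in real rank one. The sphere has to be cut open along them, using only functions that vary slowly on $X_0$.
\end{example}

\subsection{Statement of Main Results}

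\mbox{}

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{Every irreducible lattice $\Gamma\le G$ of $\Q$-rank one admits an $\EZ$-structure $(\widehat X_0,Z)$, with $\widehat X_0\setminus Z=X_0$.}

\medskip
We know of no earlier $\EZ$-structure in the literature on an irreducible non-uniform lattice of higher rank. The theorem does not cover $\SL_n(\mathbb Z)$ for $n\ge3$, which has $\Q$-rank $n-1$. We explain the limitation in Section \ref{apps}.

Call a function on $X$ \emph{regular} if it has the form $f/\ell$ with $f$ definable and Lipschitz. A compactification defined by regular functions automatically satisfies the null condition, but it need not be locally contractible. Our second result says that this can always be repaired.

\medskip
\noindent\textbf{Theorem \ref{universal}.} \emph{Let $\Gamma\le G$ be countable. Every countable family of regular functions lies in a countable $\Gamma$-invariant one for which the associated compactification of $X$ is an ER, with remainder a $\ZZ$-set.}

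\medskip
The proof treats $X$ as an iterated bundle of lines. On each line we use the total variation of the given functions as a coordinate. O-minimality makes this coordinate coarsely Lipschitz in the transverse directions as well. The inductive step then follows Tirel's method \cite{Tir} of building a slope function adapted to the data and treating the boundary as a join. Two other ideas lie in the background: the compactifications by ratios of Morgan and Shalen \cite{MS}, and the induction through one-dimensional fibrations used by Hrushovski and Loeser \cite{HL} to prove local contractibility. We use no result from \cite{MS} or \cite{HL}.

To compactify $X_0$, we record the direction of a point $x$ and the behavior of the geodesic $[o,x]$ inside each horoball. Near a given boundary point at most one horoball matters, and the resolution theorem applies to it. The other horoballs are avoided by a retraction of a horoball onto its horosphere which, seen from far away, changes directions very little.

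\section{$\ZZ$-Compactifications of Symmetric Spaces}

\begin{definition}
A \textbf{triangular group} $Q$ of dimension $m$ is a topological group structure on $\R^m$, with definable multiplication, which has the following property. For each $i$, the fibers of the projection forgetting the first $i$ coordinates are the cosets of a normal subgroup.

Let $\lambda$ be the word length on $Q$ with respect to a compact symmetric neighborhood of the identity $e$. A map $f:Q\to\R^k$ is \textbf{tame} if it is continuous and definable and, for some $C$,
\[
\|f(xg)-f(x)\|\le C\lambda(g)\qquad\text{for all }x,g\in Q .
\]
A \textbf{gauge} is a tame function $\ell\ge1$ with $\ell\ge c\lambda$ for some $c>0$.
\end{definition}

A gauge is proper, and every tame map satisfies $\|f\|\le C\ell$.

Suppose $m\ge1$. Forgetting the first coordinate defines a homomorphism $\pi:Q\to Q'$ onto a triangular group of dimension $m-1$. We give $Q'$ the image generating set, so that $\lambda(y)$ is the least word length in $\pi^{-1}(y)$. If $\ell$ is a gauge on $Q$, then
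\[
\ell'(y)=\min\{\ell(x):\pi(x)=y\}
\]
is a gauge on $Q'$.

\begin{lemma}\label{coord}
Let $\Phi:Q\to\R^k$ be a tame map whose first coordinate is a gauge $\ell$. There is a tame function $s:Q\to\R$ such that $(\pi,s):Q\to Q'\times\R$ is a homeomorphism and $P=\Phi\circ(\pi,s)^{-1}$ satisfies
\begin{equation}\label{P}
\|P(y,t)-P(y,t')\|\le|t-t'|,\qquad \|P(yg,t)-P(y,t)\|\le C\lambda(g)
\end{equation}
for all $y,g\in Q'$ and $t,t'\in\R$.
\end{lemma}

\begin{proof}
Order each fiber of $\pi$ by the first coordinate $x_1$. Append to $\Phi$ the function $x_1/(1+|x_1|)$. It is bounded, hence tame, and it is strictly increasing on fibers.

For $x'\le x$ in one fiber, let $V(x',x)$ be the sum of the total variations of the coordinates of $\Phi$ between $x'$ and $x$. Put $V(x,x')=-V(x',x)$. By Fact \ref{mono} there is $M$, independent of the fiber, such that each of these variations is a maximum over partitions into $M$ intervals. Hence $V$ is definable and continuous.

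Right multiplication by $g\in Q$ carries fibers homeomorphically onto fibers. It preserves their orders because $Q$ is connected. It therefore carries partitions into $M$ intervals to such partitions, and tameness of $\Phi$ gives
\begin{equation}\label{V}
|V(x'g,xg)-V(x',x)|\le C\lambda(g).
\end{equation}

On the fiber $\ker\pi$, every coordinate of $\Phi$ is monotone near both ends. So $|V(e,v)|\le C+\|\Phi(v)\|\le C(1+\lambda(v))$ for $v\in\ker\pi$. Let $g$ have least word length in a given fiber, and let $x$ lie in that fiber. Then $v=xg^{-1}\in\ker\pi$ and $\lambda(v)\le2\lambda(x)$, so \eqref{V} gives $|V(g,x)|\le C_1\ell(x)$ for a fixed constant $C_1>0$. Thus, on every fiber,
\[
|V(x',x)|\le C_1\bigl(\ell(x)+\ell(x')\bigr).
\]

Now define
\[
s(x)=\min\{V(x',x)+2C_1\ell(x'):\pi(x')=\pi(x)\}.
\]
Comparison with $x'=x$ shows that only points with $\ell(x')\le3\ell(x)$ matter. So the minimum exists, and $s$ is continuous and definable. It is tame by \eqref{V} and tameness of $\ell$.

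Since $V$ is additive, $s(x)-s(x')=V(x',x)$ on each fiber. Therefore $s$ is strictly increasing on fibers. It maps each fiber onto $\R$, because $\ell$ tends to infinity at both ends. It follows that $(\pi,s)$ is a homeomorphism and that the first inequality in \eqref{P} holds.

For the second, lift $g\in Q'$ to $\tilde g\in Q$ of the same word length, and let $x$ correspond to $(y,t)$. Then $x\tilde g$ corresponds to $(yg,s(x\tilde g))$, so
\[
\|P(yg,t)-P(y,t)\|\le|s(x\tilde g)-s(x)|+\|\Phi(x\tilde g)-\Phi(x)\|\le C\lambda(g).\qedhere
\]
\end{proof}

We say that $K$ \emph{contracts in} $K^+$ if $K\subseteq K^+$ and the inclusion is null-homotopic.

\begin{proposition}\label{tower}
Let $Q$ be a triangular group with gauge $\ell$, let $f$ be a tame map, and let $\delta>0$. There are a tame map $F$ and $\delta'>0$ with the following property. For every $R$ there is $R'$ such that each nonempty compact set $K\subseteq\{\ell\ge R'\}$ with $\osc_K(F/\ell)\le\delta'$ contracts in a set $K^+\subseteq\{\ell\ge R\}$ with $\osc_{K^+}(f/\ell)\le\delta$.
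\end{proposition}

\begin{proof}
We use induction on $m=\dim Q$. For $m=0$ the set $\{\ell\ge R'\}$ is empty when $R'$ is large.

Let $m\ge1$. Apply Lemma \ref{coord} to $\Phi=(\ell,f)$, and use $(\pi,s)$ to write points of $Q$ as pairs $(y,t)$. By tameness and \eqref{P} we can fix $C\ge1$ with
\begin{equation}\label{const}
\|\Phi\|\le C\ell,\qquad |t|\le C\ell,\qquad \|P(y,t)-P(e,t)\|\le C\ell'(y),\qquad \ell\le C\bigl(\ell'(y)+|t|\bigr).
\end{equation}
Put $\theta=\delta/(4C^2)$.

\begin{claim}\label{ratio}
Suppose that on a set $E\subseteq Q$ we have $\|\Phi/\nu-v\|\le\theta$, where $v$ is a constant vector and $\nu$ is a function with $0<\nu\le C\ell$. Then $\osc_E(f/\ell)\le\delta$.
\end{claim}

Indeed, let $w,w'$ be two values of $\Phi/\nu$ on $E$. Their first coordinates $w_1,w_1'$ are at least $1/C$, and $\|w-w'\|\le2\theta$. The corresponding values of $\Phi/\ell$ are $w/w_1$ and $w'/w_1'$, which have norm at most $C$. They differ by at most $2\theta C+2\theta C^2\le\delta$.

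\medskip
\emph{The two poles.} By Fact \ref{mono}, the limits $v_\pm=\lim_{t\to\pm\infty}P(e,t)/|t|$ exist. Choose $T>0$ so that $P(e,t)/|t|$ is within $\theta/2$ of $v_\pm$ when $\pm t\ge T$. Choose $A\ge1$ with $C/A\le\theta/2$. Given $R$, let
\[
E_\pm=\{(y,t):\pm t\ge\max(A\ell'(y),T,CR)\}.
\]
Each $E_\pm$ is homeomorphic to $Q'\times[0,\infty)$, so it is contractible. By \eqref{const}, $\ell\ge R$ and $\bigl\|\Phi/|t|-v_\pm\bigr\|\le\theta$ on $E_\pm$. Claim \ref{ratio} gives $\osc_{E_\pm}(f/\ell)\le\delta$.

\medskip
\emph{The choice of $F$ and $\delta'$.} Let $D$ be a finite $\theta/4$-dense subset of $[-2A,2A]$. By \eqref{P}, the map
\[
f'(y)=\bigl(P(y,c\,\ell'(y))\bigr)_{c\in D}
\]
is tame on $Q'$. The inductive hypothesis for $(Q',\ell',f',\theta/2)$ provides a tame map $F'$ and a number $\delta''>0$. Set
\[
F(y,t)=\bigl(t,\ \ell'(y),\ F'(y)\bigr).
\]

The closure of the image of $F/\ell$ is a compact set of vectors $(\tau,l,w)$ with $l\ge0$ and $l+|\tau|\ge1/C$. Cover it by the following relatively open sets:
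\begin{itemize}
\item the two sets $\{\pm\tau>Al\}$;
\item the open subsets of $\{|\tau|<2Al\}$ on which $\osc(\tau/l)\le\theta/4$ and $\osc(w/l)\le\delta''$.
\end{itemize}
Choose $\delta'>0$ so that each subset of diameter at most $\delta'$ lies in a member of this cover. Neither $F$ nor $\delta'$ depends on $R$.

Let $K\subseteq\{\ell\ge R'\}$ be compact and nonempty, with $\osc_K(F/\ell)\le\delta'$.

\medskip
\emph{Case 1: $t>A\ell'(y)$ on $K$, or $t<-A\ell'(y)$ on $K$.} Then $|t|\ge R'/(2C)$ on $K$. For large $R'$ the set $K$ lies in $E_+$ or in $E_-$, which we take as $K^+$.

\medskip
\emph{Case 2: $|t|<2A\ell'(y)$ on $K$, with $\osc_K(t/\ell')\le\theta/4$ and $\osc_{\pi K}(F'/\ell')\le\delta''$.} Here $\ell'\ge R'/(C(1+2A))$ on $\pi K$. So, for large $R'$, the set $\pi K$ contracts in some $K'\subseteq\{\ell'\ge R\}$ with $\osc_{K'}(f'/\ell')\le\theta/2$. Choose $c\in D$ with $|t/\ell'-c|\le\theta/2$ on $K$, and put
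\[
K^+=\{(y,t):y\in K',\ |t/\ell'(y)-c|\le\theta/2\}.
\]
This is the product of $K'$ with an interval, so $K$ contracts in it. On $K^+$ we have $\ell\ge\ell'\ge R$. By \eqref{P}, $\Phi/\ell'$ is within $\theta/2$ of $P(y,c\ell'(y))/\ell'(y)$ there, and hence within $\theta$ of a constant vector. Claim \ref{ratio} finishes the proof.
\end{proof}

We return to the symmetric space, where $\ell(x)=1+|x|$.

\begin{definition}
A map $a:X\to\R^k$ is \textbf{regular} if $\ell a$ is definable and Lipschitz. Equivalently, $a$ is bounded and definable, and for some $C$
\begin{equation}\label{reg}
\|a(x)-a(x')\|\le C\,\frac{d(x,x')}{\ell(x)}\qquad\text{for all }x,x'\in X .
\end{equation}
\end{definition}

Constants and $j$ are regular. Regular functions are closed under linear combinations, $\max$ and $\min$. They are also closed under composition with any $\gamma\in G$, because $\ell\circ\gamma$ is comparable to $\ell$.

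\begin{corollary}\label{resolve}
For every regular map $a$ and every $\delta>0$ there are a regular map $F$ and a rational $\delta'>0$ with the following property. For every $R$ there is $R'$ such that each nonempty compact set $K\subseteq\{|x|\ge R'\}$ with $\osc_KF\le\delta'$ contracts in a set $K^+\subseteq\{|x|\ge R\}$ with $\osc_{K^+}a\le\delta$.
\end{corollary}

We call such a pair $(F,\delta')$ a \textbf{resolution} of $(a,\delta)$.

\begin{proof}
Let $Q=AN$ be an Iwasawa subgroup of $G$. It acts simply transitively on $X$. Its Lie algebra has a basis $E_1,\dots,E_n$, drawn from $\mathfrak n\cup\mathfrak a$, whose initial segments span ideals. In the adjoint representation each $E_i$ is nilpotent or diagonalizable over $\R$. Hence the diffeomorphism
\[
\R^n\to Q,\qquad (t_1,\dots,t_n)\mapsto\exp(t_1E_1)\cdots\exp(t_nE_n)
\]
is definable, and it makes $Q$ a triangular group.

The orbit map $Q\to X$ is a definable homeomorphism and a quasi-isometry. We use it to identify the two spaces. Then $\ell$ is a gauge and $\ell a$ is tame. Proposition \ref{tower} gives a tame map $H$ and a number $\delta_1>0$.

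Each coordinate $H_i$ satisfies $|H_i(x)-H_i(x')|\le C(1+d(x,x'))$ for a fixed $C$. The function
\[
\widetilde H_i(x)=\inf_{x'}\bigl(H_i(x')+Cd(x,x')\bigr)
\]
is definable, $C$-Lipschitz, and within $C$ of $H_i$. So $F=\widetilde H/\ell$ is regular, and $F-H/\ell$ tends to $0$ at infinity. Any positive rational $\delta'<\delta_1$ now works, after increasing $R'$.
\end{proof}

\begin{definition}
Let $\cA$ be a countable family of regular functions containing the coordinates of $j$, and let $Y\subseteq X$ be closed. We write $\widehat Y_\cA$ for the closure of the image of $Y$ under the map $x\mapsto(a(x))_{a\in\cA}\in\R^\cA$. Each $a\in\cA$ extends continuously to $\widehat Y_\cA$, and we use the same letter for the extension.
\end{definition}

\begin{lemma}\label{basic}
The space $\widehat Y_\cA$ is compact and metrizable, of dimension at most $\dim X$. It contains $Y$ as a dense open subset, and $j$ maps the remainder to $\partial X$. If $\Gamma\le G$ preserves $Y$ and $\cA$, then its action extends to $\widehat Y_\cA$. If $\Gamma$ is also discrete, then the null condition holds.
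\end{lemma}

\begin{proof}
The functions in $\cA$ are bounded, which gives compactness. The space is an inverse limit of its projections to finite sets of coordinates. These have dimension at most $\dim X$ by Fact \ref{dim}, so the limit does too.

Since $j$ maps $X$ homeomorphically onto the open unit ball and $Y$ is closed, $Y$ is exactly the part of $\widehat Y_\cA$ that $j$ sends to the open ball. The group acts by permuting coordinates. Finally, let $K$ be compact and $a\in\cA$. By \eqref{reg}, $\osc_{\gamma K}a\to0$ as $|\gamma o|\to\infty$, and this is the null condition.
\end{proof}

\begin{theorem}\label{universal}
Let $\Gamma\le G$ be countable. Every countable family of regular functions lies in a countable $\Gamma$-invariant family $\cG$ of regular functions such that $\widehat X_\cG$ is an ER and $\widehat X_\cG\setminus X$ is a $\ZZ$-set.
\end{theorem}

\begin{proof}
Adjoin the coordinates of $j$ to the family. Then adjoin all $\Gamma$-translates, together with the coordinates of one resolution of $(a,\delta)$ for each finite tuple $a$ from the family and each rational $\delta>0$. Repeat this step infinitely often, and let $\cG$ be the union.

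Let $z$ be a point of the remainder. A neighborhood $U$ of $z$ contains a set $\{x\in X:|x|\ge R,\ \|a(x)-a(z)\|\le2\delta\}$, with $a$ a tuple from $\cG$ and $\delta$ rational. Let $(F,\delta')$ be the chosen resolution. Take a neighborhood $V$ of $z$ such that on $V\cap X$ we have $|x|\ge R'$, $\osc F\le\delta'$ and $\|a-a(z)\|\le\delta$. Every nonempty compact subset of $V\cap X$ contracts in $U\cap X$, so Theorem \ref{BM} applies.
\end{proof}

\section{$\EZ$-Structures on Lattices of $\Q$-Rank One}

Let $\Gamma$, $\cB$ and $X_0$ be as in Fact \ref{cusps}, and take $o\in X_0$. Replace each horoball $B$ by $\{b_B<-1\}$, and enlarge $X_0$ accordingly. The action on $X_0$ is still cocompact. The horoballs are now at mutual distance at least $2$, so $\cB$ is locally finite, and $d(o,B)\ge1$ for all $B\in\cB$. The maps $\pi_B$ combine to retract $X$ onto $X_0$. Hence $X_0$ is a contractible ANR.

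The retraction $\pi_B$ can change directions by a definite amount, however far away $B$ is. Our first task is to find a better one.

\begin{lemma}\label{dilate}
Let $g:X\to\R^k$ be bounded, continuous and definable, and let $\epsilon>0$. There are $R\ge1$ and a continuous map $D:\{|x|\ge R\}\times[R,\infty)\to X$ with
\[
D(x,|x|)=x,\qquad |D(x,s)|=s,\qquad \|g(D(x,s))-g(x)\|\le\epsilon .
\]
\end{lemma}

\begin{proof}
Let $L$ be the closure of the image of $(j,g)$. It is compact and definable. The function $1/\ell$ extends to a continuous definable function $\varphi\ge0$ on $L$, and $\{\varphi>0\}$ is a copy of $X$. Triangulate $L$ as in Fact \ref{tri}, and let $\varphi_0$ be the least positive value of $\varphi$ at a vertex.

A point $x$ with $0<\varphi(x)<\varphi_0$ can be written in its carrier simplex as $x=(1-t)p+tq$ with $0<t<1$. Here $p$ lies in the face spanned by the vertices where $\varphi=0$, and $q$ lies in the opposite face. The triple $(p,q,t)$ depends continuously on $x$, and $\varphi(x)=t\varphi(q)$. For $1+R>1/\varphi_0$, put
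\[
D(x,s)=(1-t')p+t'q,\qquad t'=\frac1{(1+s)\varphi(q)} .
\]
The first two properties are immediate. Both $t$ and $t'$ are at most $1/((1+R)\varphi_0)$. Since $g$ is uniformly continuous on $L$, the third property holds for large $R$.
\end{proof}

\begin{proposition}\label{retract}
For every $\theta>0$ there is $h(\theta)>0$ such that each $B\in\cB$ has a continuous map
\[
r_B:\{y\in X:d(y,B)\ge h(\theta)\}\times\overline B\longrightarrow\partial B
\]
with $r_B(y,x)=x$ for $x\in\partial B$, and with $\angle_y\bigl(x,r_B(y,x)\bigr)\le\theta$ for all $x$ and $y$.
\end{proposition}

\begin{proof}
There are finitely many orbits in $\cB$, so it suffices to treat one horoball. Let $\xi$ be its center, and let $b$ be the Busemann function of $\xi$ with $b(o)=0$. Apply Lemma \ref{dilate}, with a small $\epsilon$, to the pair
\[
u(x)=\frac{-b(x)}{\max(1,|x|)},\qquad \frac{\exp_o^{-1}(x)}{\max(1,|x|)} .
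\]

Let $h\ge R$ and $b(x)\le-h$. Then $|x|\ge h$ and $0<u(x)\le1$. Put $s=h/u(x)\ge R$ and $x'=D(x,s)$. We have
\[
|b(x')+h|=s\,|u(x')-u(x)|\le\epsilon s=\epsilon|x'| .
\]
Let $\rho_h(x)$ be the projection of $x'$ to the horosphere $\{b=-h\}$ along the line asymptotic to $\xi$. By CAT(0) comparison, $\angle_o(x',\rho_h(x))\le\arcsin\epsilon$. The unit vectors at $o$ pointing to $x$ and $x'$ differ by at most $\epsilon$. So $\angle_o(x,\rho_h(x))\le\theta$ if $\epsilon$ is small enough. If $b(x)=-h$, then $s=|x|$ and $\rho_h(x)=x$. Also $\rho_h(x)$ is continuous in $(h,x)$.

Choose an Iwasawa subgroup $AN$ fixing $\xi$, and let $g_y$ be its element with $g_yo=y$. For $y\notin B$ we have $g_y^{-1}B=\{b<-d(y,B)\}$. Take $h(\theta)=R$ and
\[
r_B(y,x)=g_y\,\rho_{d(y,B)}(g_y^{-1}x).\qedhere
\]
\end{proof}

Next we choose the functions that define the boundary. For a function $g$ on $X$ and a point $p$, put
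\[
g^p(x)=\max\{g(y):y\in[p,x]\}.
\]

\begin{lemma}
If $g$ is regular, then so is $g^p$.
\end{lemma}

\begin{proof}
It is bounded and definable. Let $y$ and $y'$ lie the same fraction $t\in(0,1]$ of the way along $[p,x]$ and $[p,x']$. Then $d(y,y')\le t\,d(x,x')$. Since $\ell$ is comparable to $1+d(p,\cdot)$, we also have $\ell(y)\ge c\,t\,\ell(x)$, where $c>0$ depends only on $p$. Thus $|g(y)-g(y')|\le Cd(x,x')/\ell(x)$ uniformly in $t$. This gives \eqref{reg} for $g^p$.
\end{proof}

For $B\in\cB$ we use two regular functions:
\[
w_B(x)=\frac{\max(0,-b_B(x))}{\ell(x)},\qquad u_B(x)=\frac{b_B(o)-b_B(x)}{\max(1,|x|)} .
\]
The first is the relative depth of $x$ in $B$, and $w_B\le u_B$ on $\overline B$. By convexity, the second is nonincreasing along each ray from $o$, outside the unit ball.

A point of small relative depth is hardly moved by $\pi_B$. Suppose that $x\in\overline B$, $|x|\ge1$ and $w_B(x)\le\kappa\le1/8$. Then $d(x,\pi_Bx)\le\kappa\ell(x)\le2\kappa|x|$. So for every regular map $a$,
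\begin{equation}\label{push}
|\pi_Bx|\ge|x|/2,\qquad \angle_o(x,\pi_Bx)\le4\kappa,\qquad \|a(\pi_Bx)-a(x)\|\le C\kappa ,
\end{equation}
where $C$ depends only on $a$.

\begin{definition}[\textbf{Definition of $\widehat X_0$}]
Choose a countable family $\cG$ of regular functions such that:
\begin{enumerate}
\item[(i)] $\cG$ contains $1$, the coordinates of $j$, and all $u_B$ and $w_B$;
\item[(ii)] $\cG$ is closed under rational linear combinations, $\max$, $\min$, composition with elements of $\Gamma$, and the operations $g\mapsto g^p$ for $p\in\Gamma o$;
\item[(iii)] for each finite tuple $a$ from $\cG$ and each rational $\delta>0$, some resolution of $(a,\delta)$ has its coordinates in $\cG$.
\end{enumerate}
Such a family is obtained by iteration, as in the proof of Theorem \ref{universal}.

A \textbf{cusp function for $B$} is a function $g^p$, where $p\in\Gamma o$ and $g\in\cG$ is nonnegative and vanishes outside $B$. Let $\cA\subseteq\cG$ consist of the $\Gamma$-translates of the coordinates of $j$, together with the cusp functions for all $B\in\cB$. Define
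\[
\widehat X_0=\widehat{(X_0)}_\cA,\qquad Z=\widehat X_0\setminus X_0 .
\]
\end{definition}

The family $\cA$ is $\Gamma$-invariant, because $g^p\circ\gamma=(g\circ\gamma)^{\gamma^{-1}p}$. So Lemma \ref{basic} applies, and it remains to check the local hypothesis of Theorem \ref{BM}.

We first show that a cusp function hardly depends on the part of a geodesic beyond a point of small relative depth.

\begin{lemma}\label{tail}
Let $a=g^p$ be a cusp function for $B$. There is $C$ such that, whenever $y\in[p,x]$ and $y\ne p$,
\[
0\le a(x)-a(y)\le C\max\Bigl(0,\frac{b_B(p)-b_B(y)}{d(p,y)}\Bigr).
\]
\end{lemma}

\begin{proof}
For $q\in B$, apply \eqref{reg} to $q$ and $\pi_Bq$. This shows that $g\le Cw_B$. Now let $q\in[y,x]$. Since $b_B(p)\ge0$ and $b_B$ is convex,
\[
-b_B(q)\le b_B(p)-b_B(q)\le d(p,q)\,\frac{b_B(p)-b_B(y)}{d(p,y)} .
\]
As $d(p,q)\le C\ell(q)$, the values of $g$ on $[y,x]$ satisfy the stated upper bound. The lemma follows, because $a(x)=\max\bigl(a(y),\max_{[y,x]}g\bigr)$ and $a(y)\ge0$.
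\end{proof}

For $\eta\in\partial X$ and a geodesic ray $c$ representing it, let
\[
\mu_B(\eta)=\lim_{t\to\infty}\frac{-b_B(c(t))}{t}.
\]
This does not depend on the choice of $c$. If $\mu_B(\eta)>0$, then $c$ eventually stays in $B$. So this happens for at most one $B\in\cB$.

\begin{lemma}\label{visual}
Suppose that $\mu_B(\eta)\le0$. As $x\in X$ tends to $\eta$ in the visual topology, $w_B(x)$ tends to $0$ and each cusp function for $B$ converges.
\end{lemma}

\begin{proof}
Let $a=g^p$, and let $c$ be the ray from $p$ to $\eta$. For fixed $t$, the point of $[p,x]$ at distance $t$ from $p$ tends to $c(t)$. By Lemma \ref{tail}, all limit values of $a(x)$ lie within $C\max\bigl(0,(b_B(p)-b_B(c(t)))/t\bigr)$ of $a(c(t))$. This bound tends to $0$ as $t\to\infty$, so $a(x)$ converges.

Now take $p=o$. Monotonicity of $u_B$ gives $\limsup w_B(x)\le\max(0,u_B(c(t)))$ for every $t\ge1$, and the right side also tends to $0$.
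\end{proof}

\begin{lemma}\label{cone}
Let $a=g^p$ be a cusp function for $B$. There is $C$ with the following property. Let $0<\kappa\le1/4$, and let $y$ satisfy $|y|\ge\max(1,4|p|)$ and $u_B(y)\le\kappa$. If $x=y$ or $\angle_y(o,x)\ge\pi-\kappa$, then
\[
|x|\ge|y|,\qquad \angle_o(x,y)\le\kappa,\qquad |a(x)-a(y)|\le C\bigl(\kappa+1/|y|\bigr).
\]
\end{lemma}

\begin{proof}
Assume $x\ne y$. In the Euclidean comparison triangle for $o,y,x$, the angle at $y$ is at least $\pi-\kappa$. So the angle at $o$ is at most $\kappa$. This gives the first two assertions, and shows that $y$ is within $\kappa|y|$ of $[o,x]$.

The segment $[o,x]$ lies within $|p|$ of $[p,x]$. Hence there is $y'\in[p,x]$ with $d(y,y')\le\kappa|y|+|p|$. By \eqref{reg}, $|a(y')-a(y)|\le C(\kappa+1/|y|)$. Moreover
\[
d(p,y')\ge|y|/4,\qquad b_B(p)-b_B(y')\le2\kappa|y|+2|p| .
\]
Lemma \ref{tail} now gives $|a(x)-a(y')|\le C(\kappa+1/|y|)$.
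\end{proof}

\begin{proposition}\label{local}
For every $z\in Z$ and every neighborhood $U$ of $z$ in $\widehat X_0$, there is a neighborhood $V$ of $z$ such that every map $S^k\to V\cap X_0$ is null-homotopic in $U\cap X_0$.
\end{proposition}

\begin{proof}
Let $\eta=j(z)\in\partial X$. For $0<\theta\le1$ and $R\ge1$, put
\[
N(\theta,R)=\{x\in X:|x|\ge R,\ \angle_o(x,\eta)\le\theta\}.
\]
This set is contractible, and it contains all points of $X_0$ close enough to $z$.

\medskip
\emph{Case 1: $\mu_B(\eta)\le0$ for all $B\in\cB$.}

The translates of $j$ extend continuously to $\partial X$. By Lemma \ref{visual}, every $a\in\cA$ therefore has a limit at $\eta$, and this limit must be $a(z)$. Thus $U$ contains $N(\delta,R)\cap X_0$ for some $\delta\le1$ and some $R$.

Let $\cB_0$ be the finite set of horoballs at distance less than $\max(R,h(\delta/2))$ from $o$. By Lemma \ref{visual} there are $\theta\le\delta/2$ and $R_1\ge2R$ such that $w_B\le\delta/8$ on $N=N(\theta,R_1)$ for all $B\in\cB_0$. Define $\rho:N\to X_0$ by
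\[
\rho(x)=\begin{cases}
x&\text{if }x\in X_0,\\
\pi_B(x)&\text{if }x\in\overline B,\ B\in\cB_0,\\
r_B(o,x)&\text{if }x\in\overline B,\ B\notin\cB_0,
\end{cases}
\]
where $r_B$ is given by Proposition \ref{retract} for the angle $\delta/2$. The formulas agree on horospheres and $\cB$ is locally finite, so $\rho$ is continuous. By \eqref{push} and the choice of $\cB_0$, its image lies in $N(\delta,R)$.

Choose $V$ with $V\cap X_0\subseteq N$. A sphere in $V\cap X_0$ is null-homotopic in $N$. Composing with $\rho$ gives a null-homotopy in $U\cap X_0$.

\medskip
\emph{Case 2: $\mu=\mu_{B_*}(\eta)>0$ for some $B_*\in\cB$.}

Write $b,u,w,\pi_*$ for $b_{B_*},u_{B_*},w_{B_*},\pi_{B_*}$. Lemma \ref{visual} applies to all other horoballs. So $U$ contains a set
\begin{equation}\label{target}
\{x\in N(\delta,R)\cap X_0:\|a(x)-a(z)\|\le\delta\},
\end{equation}
where $a$ is a finite tuple of cusp functions for $B_*$.

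Let $\epsilon$ be rational, with $0<\epsilon<\min(\mu/3,1/32)$. Below, $O(\epsilon)$ denotes a quantity bounded by $\epsilon$ times a constant that depends only on $a$. Let $(F,\delta')$ be a resolution of $\bigl((a,w,j),\epsilon\bigr)$ with coordinates in $\cG$.

\begin{claim}\label{stop}
On the points $x\in X_0$ near $z$ there is a continuous map $x\mapsto y(x)\in[o,x]$, and there are $\epsilon_*\in(2\epsilon,3\epsilon)$ and a constant vector $v$, such that
\[
u(y(x))=\epsilon_*,\qquad \|F(y(x))-v\|\le\delta'/2 .
\]
As $x\to z$ we have $|y(x)|\to\infty$ and $w(y(x))\to\epsilon_*$.
\end{claim}

\noindent\emph{Proof of Claim \ref{stop}.}
Since $F$ is bounded, Fact \ref{mono} gives a bound $M$ for its total variation along every segment $[o,x]$. Choose more than $8M/\delta'$ disjoint nondegenerate closed intervals in $(2\epsilon,3\epsilon)$, with rational endpoints. For such an interval $I$, let
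\[
J(x,I)=\{y\in[o,x]:|y|\ge1,\ u(y)\in I\}.
\]
For fixed $x$ these are disjoint subsegments, possibly empty. So $F$ has oscillation less than $\delta'/8$ on one of them.

Take a sequence $x_i\in X_0$ tending to $z$. After passing to a subsequence, one interval $I$ and one rational vector $v$ satisfy $\|F-v\|\le\delta'/4$ on every $J(x_i,I)$. The function
\[
g=\min\Bigl(\max\bigl(0,\|F-v\|-\delta'/4\bigr),\ \operatorname{dist}(u,\R\setminus I),\ w\Bigr)
\]
belongs to $\cG$, is nonnegative, and vanishes outside $B_*$. So $g^o\in\cA$. Since $w=0$ on the unit ball about $o$, the function $g$ vanishes on each $[o,x_i]$. Hence $g^o(z)=0$, and $g^o(x)\to0$ along \emph{every} sequence $x\to z$.

Let $\epsilon_*$ be the midpoint of $I$, and let $c_x$ be the unit speed parametrization of $[o,x]$. For each fixed $t\ge1$, the limit of $u(c_x(t))$ as $x\to z$ is at least $\mu$, which exceeds $\epsilon_*$. On the other hand $u(x)\le b(o)/|x|$, because $x\in X_0$. So for $x$ near $z$ the convex function
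\[
t\longmapsto b(c_x(t))-b(o)+\epsilon_*t
\]
vanishes at $0$, is negative at $1$, and is positive at $|x|$. It has exactly one positive zero, which depends continuously on $x$ and tends to infinity as $x\to z$. Let $y(x)$ be the corresponding point of $[o,x]$.

Then $u(y(x))=\epsilon_*$, and so $w(y(x))\to\epsilon_*$. At $y(x)$, the last two entries in the definition of $g$ therefore stay away from $0$. But $g(y(x))\le g^o(x)\to0$. The first entry must tend to $0$, which proves the claim.

\medskip
Let $R'$ correspond to $2R$ in Corollary \ref{resolve}. The depth $-b(y(x))$ tends to infinity as $x\to z$. So we can choose $V$ such that Claim \ref{stop} holds for all $x\in V\cap X_0$, and such that for these $x$:
\begin{enumerate}
\item[(a)] $\angle_o(x,\eta)\le\epsilon$ and $\|a(x)-a(z)\|\le\epsilon$;
\item[(b)] $|y(x)|\ge\max(R',2R,1/\epsilon)$, and $|y(x)|$ is large enough for Lemma \ref{cone} to apply to each coordinate of $a$;
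\item[(c)] $2\epsilon<w(y(x))<3\epsilon$ and $-b(y(x))\ge h(\epsilon)$.
\end{enumerate}
Let $x\in V\cap X_0$. Apply Lemma \ref{cone} with $\kappa=3\epsilon$, first to $x$ and then to another point $q$. We find that if $q=y(x)$ or $\angle_{y(x)}(o,q)\ge\pi-\epsilon$, then
\begin{equation}\label{near}
|q|\ge2R,\qquad \angle_o(q,\eta)=O(\epsilon),\qquad \|a(q)-a(z)\|=O(\epsilon).
\end{equation}

Now let $\alpha:S^k\to V\cap X_0$ be a map. We contract it in two steps.

\medskip
\emph{Step 1.} For $x\in V\cap X_0$ and $t\in[0,1]$, let $m=m(x,t)$ be the point a fraction $t$ of the way from $x$ to $y(x)$. Put
\[
H(x,t)=\begin{cases}
m&\text{if }m\in X_0,\\
\pi_*(m)&\text{if }m\in\overline B_*,\\
r_B(y(x),m)&\text{if }m\in\overline B,\ B\ne B_*,
\end{cases}
\]
where $r_B$ is given by Proposition \ref{retract} for the angle $\epsilon$. The last line makes sense by (c), since disjointness gives $d(y(x),B)\ge-b(y(x))\ge h(\epsilon)$. As in Case 1, $H$ is continuous. It takes values in $X_0$, and it runs from $x$ to $\pi_*(y(x))$.

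The point $m$ satisfies \eqref{near}. So does $r_B(y(x),m)$, because its direction from $y(x)$ is within $\epsilon$ of the direction to $m$. If $m\in\overline B_*$, then $w(m)\le u(m)\le3\epsilon$, so \eqref{push} applies. In all three cases $q=H(x,t)$ satisfies
\begin{equation}\label{final}
q\in X_0,\qquad |q|\ge R,\qquad \angle_o(q,\eta)=O(\epsilon),\qquad \|a(q)-a(z)\|=O(\epsilon).
\end{equation}

\medskip
\emph{Step 2.} The compact set $K=y(\alpha(S^k))$ lies in $\{|x|\ge R'\}$, and $\osc_KF\le\delta'$ by Claim \ref{stop}. So it contracts in a set $K^+\subseteq\{|x|\ge2R\}$ on which $a$, $w$ and $j$ have oscillation at most $\epsilon$. The points of $K$ satisfy \eqref{near}, and hence so do the points of $K^+$, with larger constants.

By (c), $\epsilon<w<4\epsilon$ on $K^+$. In particular $K^+\subseteq B_*$. By \eqref{push}, the points of $\pi_*(K^+)$ satisfy \eqref{final}. Composing the contraction of $K$ with $\pi_*$ gives a null-homotopy of $\pi_*\circ y\circ\alpha$ through such points.

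\medskip
The two steps together contract $\alpha$ through points satisfying \eqref{final}. The constants there depend only on $a$, which was fixed before $\epsilon$. If $\epsilon$ was chosen small enough, the null-homotopy lies in the set \eqref{target}, and so in $U$.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma\le G$ be an irreducible lattice of $\Q$-rank one. Then $(\widehat X_0,Z)$ is an $\EZ$-structure on $\Gamma$.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}, $\widehat X_0$ is a finite-dimensional metrizable compactification of the contractible ANR $X_0$. Proposition \ref{local} and Theorem \ref{BM} give conditions (1) and (2) of Definition \ref{EZ}. Condition (3) follows from discreteness and Fact \ref{cusps}. The null condition and the extension of the action are contained in Lemma \ref{basic}.
\end{proof}

\section{Applications and Open Questions}\label{apps}

Let $\Gamma$ be a lattice in a connected semisimple Lie group with finite center. Dividing by the center and the compact factors maps $\Gamma$, with finite kernel, onto a finite index subgroup of a product $\Gamma_1\times\dots\times\Gamma_k$ of irreducible lattices (see \cite{Mor}). We call the $\Gamma_i$ the irreducible factors of $\Gamma$.

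\begin{corollary}
If every irreducible factor of $\Gamma$ has $\Q$-rank at most one, then $\Gamma$ admits an $\EZ$-structure. In particular this holds for:
\begin{enumerate}
\item[(i)] $\SL_2(\mathcal O_K)$, for the ring of integers of any number field $K$;
\item[(ii)] every lattice in a product of simple groups of real rank one;
\item[(iii)] $\SL_2(\mathcal O)\le\SL_{2m}(\R)$, where $\mathcal O$ is an order in a central division algebra of degree $m$ over $\Q$ that splits over $\R$;
\item[(iv)] every lattice in $\SL_3(\R)$ that is not commensurable with a conjugate of $\SL_3(\mathbb Z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each factor has an $\EZ$-structure, either by Theorem \ref{main} or because it is CAT(0). By Tirel's theorem on direct products \cite{Tir}, so does $\Gamma_1\times\dots\times\Gamma_k$. The same pair is an $\EZ$-structure on $\Gamma$.

The examples are standard \cite{Mor}. The groups in (i) and (iii) have $\Q$-rank one. For (ii), the $\Q$-rank of an irreducible lattice is at most the real rank of any simple factor. For (iv), lattices in $\SL_3(\R)$ are arithmetic, and a $\Q$-form of $\Q$-rank two is split.
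\end{proof}

\begin{corollary}
Let $\Gamma\le G$ be a torsion-free irreducible lattice of $\Q$-rank one. Then $\dim Z=\dim X-2$. Moreover $\Gamma$ has an $\EZ$-structure $(D,\Delta)$ in which $D$ is a closed disc and $\Delta\subseteq\partial D$.
\end{corollary}

\begin{proof}
Bestvina's formula \cite{Bes} gives $\dim Z=\operatorname{cd}\Gamma-1$, and $\operatorname{cd}\Gamma=\dim X-1$; see \cite{BS} for the arithmetic case. Farrell and Lafont \cite{FL} prove that a torsion-free group with an $\EZ$-structure has one of the form $(D,\Delta)$.
\end{proof}

The Novikov conjecture was already known for these groups by other methods. What is new here is the boundary. We close with three questions.

\medskip
\noindent(1) Do lattices of $\Q$-rank at least two, and $\SL_3(\mathbb Z)$ in particular, admit $\EZ$-structures? Our argument does not decide this. In Proposition \ref{local} it is essential that a point deep in $B_*$ is far from every other horoball. In higher $\Q$-rank, infinitely many other horoballs meet $B_*$. They can cross the set $K^+$, and the resolution theorem gives no way to avoid them.

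\medskip
\noindent(2) Does Theorem \ref{main} hold for $S$-arithmetic groups of rank one over a number field, where $X$ is multiplied by a Euclidean building?

\medskip
\noindent(3) Can $Z$ always be chosen to be the Sierpi\'nski compactum of dimension $\dim X-2$?

\end{document}
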